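\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pred}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mt}{{\mathfrak t}}
\newcommand{\mT}{{\mathfrak T}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\Ger}{{\bf Ger}}
\newcommand{\GC}{{\sf GC}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Fil}{{\rm Fil}}
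\newcommand{\gr}{{\rm gr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ev}{{\rm ev}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Cbu}{C^{\bullet}}
\newcommand{\Ch}{\check{C}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\br}[2]{\langle #1 \,|\, #2 \rangle}

\title{Formality quasi-isomorphisms for Hochschild cochains\\ beyond transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the polynomial algebra in $d$ variables over a field of characteristic zero. We show that every formality quasi-isomorphism for the Hochschild cochains of $A$ is homotopic to one given by Tamarkin's procedure if and only if $d\le 2$. For $d\le 2$ there is exactly one homotopy class. For each $d\ge 3$ we construct an infinite dimensional family of classes which come neither from a Drinfeld associator nor from a stable formality quasi-isomorphism. We also show that all Deligne--Drinfeld elements act non-trivially already for $d=3$. Finally, we prove that there is no dimension in which the homotopy class determines the associator.
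\end{abstract}

\noindent{\it Keywords:} Formality theorems, polyvector fields, graph complexes.\\
{\it 2020 MSC:} 53D55, 17B56, 16E40.

\tableofcontents

\section{Introduction}

Kontsevich's formality theorem \cite{K} provides an $L_\infty$ quasi-isomorphism from the polyvector fields $V$ on $\bbK^d$ to the Hochschild cochain complex $\Cbu(A,A)$ of $A=\bbK[x_1,\dots,x_d]$. Tamarkin's procedure \cite{Hinich}, \cite{Tam} produces such a quasi-isomorphism from every Drinfeld associator. In \cite[Theorem 5.4]{transfer} V.~Dolgushev gave a criterion, in terms of the 2-colored operad $\Ger^+_\infty$, for an abstract $L_\infty$-morphism to be homotopic to one of Tamarkin's. He deduced that the morphisms obtained by transfer of a $\Ger^+_\infty$-structure are of this kind. This leaves open whether a formality quasi-isomorphism can fail the criterion.

The question has since been answered in the stable setting, where all formulas and all homotopies are given by graphs and hold in all dimensions at once. By results of V.~Dolgushev \cite{stable} and T.~Willwacher \cite{grt}, \cite{braces}, the homotopy classes of stable formality quasi-isomorphisms correspond bijectively to Drinfeld associators. T.~Willwacher also expressed the cohomology of $V$ in the limit $d\to\infty$ through graph cohomology \cite{stable-coh}. The Deligne--Drinfeld conjecture, recently proved in \cite{OpenAI} (see also \cite{DD}), makes this classification explicit.

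Much less is known for a fixed $d$. V.~Dolgushev, C.~Rogers and T.~Willwacher \cite{DRW} proved that the Deligne--Drinfeld element $\si_g$ acts on the cohomology of the sheaf of polyvector fields through the $g$-th component of the Chern character. This gives no information when $g>d$. For $d=2$, the flows on Poisson structures defined by the first few graph cocycles were shown to be trivial by direct computation \cite{Bou}, \cite{KJS}.

In this paper we answer the question in every dimension. We prove the following statements (see Theorem \ref{thm:main}).
\begin{itemize}
\item For $d\le 2$, any two formality quasi-isomorphisms are homotopic.
\item For every $d\ge 3$, there is an infinite dimensional family of formality quasi-isomorphisms which are not homotopic to Tamarkin's for any associator. For $d=3$ one of them agrees with Tamarkin's in all arities below $10$.
\item For every $d\ge 3$, the elements $\si_3,\si_5,\si_7,\dots$ act non-trivially and independently.
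\item For every $d$, there are distinct associators which give homotopic quasi-isomorphisms.
\end{itemize}

The second and third statements rest on an invariant $J$ of $L_\infty$-derivations of $V$. It is defined by evaluating a derivation at a diagonal quadratic Poisson structure and two singular vector fields. On a graph cocycle, $J$ sees only the coefficient of the wheel. We obtain derivations with other values of $J$ from local cohomology.

Two ideas in this construction are borrowed. Controlling local cohomology along an attracting locus by torus weights is a technique from C.~Teleman's paper \cite{Teleman}. Studying quadratic Poisson structures through their modular vector field goes back to J.-P.~Dufour and A.~Haraki \cite{DH}. For the Poisson cohomology of diagonal structures, which we recompute below, see P.~Monnier \cite{Monnier}.

Section \ref{sect:prelim} contains the conventions and the results we quote. The main theorem is stated in Section \ref{sect:main}. Section \ref{sect:low} treats the case $d\le 2$ and the growth estimate. In Section \ref{sect:J} we introduce $J$ and compute it on graph cocycles. In Section \ref{sect:unstable} we construct the new cocycles. The last section lists questions which remain open.

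\section{Preliminaries}
\label{sect:prelim}

\subsection{Notation and conventions}

The field $\bbK$ has characteristic zero. We write
$$
V=\bbK[x_1,\dots,x_d,p_1,\dots,p_d]\,,\qquad |x_i|=0\,,\quad |p_i|=1\,,
$$
where $p_i$ stands for $\pa/\pa x_i$. The Schouten bracket $[\,,\,]$ has degree $-1$. The divergence $\Delta=\sum_i\pa^2/\pa x_i\pa p_i$ squares to zero and is a derivation of the bracket.

Let $G=GL_d$, let $T$ be the diagonal torus, and let $W\subset G$ be the group of permutation matrices. We identify $\gl_d$ with the linear vector fields. The Lie algebra $\mt$ of $T$ has the basis $\te_i=x_ip_i$, and $\mt_0\subset\mt$ is the subspace of traceless elements. For $I=\{i_1<\dots<i_k\}$ we put $\te_I=\te_{i_1}\cdots\te_{i_k}$.

A monomial of degree $a$ in $x$ and degree $b$ in $p$ has {\it type} $(a,b)$, {\it order} $a+b$ and {\it Euler weight} $a-b$. Its {\it weight} is the corresponding vector in $\bbZ^d$, so $x_i$ has weight $e_i$ and $p_i$ has weight $-e_i$. We put $\one=e_1+\dots+e_d$. We write $\pm$ for signs which do not affect the argument.

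\subsection{Homotopy classes and graph cocycles}
\label{subsect:classes}

A {\it formality quasi-isomorphism} is an $L_\infty$-morphism from $V$ to $\Cbu(A,A)$ whose linear term induces the Hochschild--Kostant--Rosenberg isomorphism on cohomology. As in \cite{transfer}, homotopy means gauge equivalence in the convolution Lie algebra. We denote the set of homotopy classes by $\cF_d$. Neither the morphisms nor the homotopies are assumed to be polydifferential.

Let
$$
\Def(V)=\prod_{n\ge 1}\Hom\big(S^n(V[2]),V[2]\big)
$$
be the Chevalley--Eilenberg complex of $V$ with adjoint coefficients. Its differential raises the arity $n$ by one. We denote by $\ma_{d,g}$ its cohomology in degree $0$ and arity $g+1$, and we put $\ma_d=\prod_{g\ge 1}\ma_{d,g}$.

The $L_\infty$-automorphisms of $V$ with the identity as linear term are the exponentials of the degree $0$ cocycles of arity $\ge 2$. Those homotopic to the identity are the exponentials of the coboundaries. By the Goldman--Millson theorem \cite{GM}, composition with a fixed formality quasi-isomorphism identifies the homotopy classes of these automorphisms with $\cF_d$. Thus {\it $\cF_d$ is a torsor over $\exp(\ma_d)$}.

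Let $\GC$ be Kontsevich's complex \cite{K-conj} of connected graphs without loops, with odd edges, and with all valences $\ge 3$. Graphs with multiple edges vanish in $\GC$. A graph acts on $V$ as follows: we place the arguments at the vertices, apply $\sum_i(\pa_{p_i}\otimes\pa_{x_i}+\pa_{x_i}\otimes\pa_{p_i})$ along each edge, multiply, and symmetrize. This gives a map of Lie algebras
$$
\rho_d:H^0(\GC)\to\ma_d\,.
$$
It sends $H^0_g(\GC)$, the part with $g+1$ vertices and $2g$ edges, to $\ma_{d,g}$. We use the following known results.

\begin{itemize}
\item[{\bf A}] There is an isomorphism $H^0(\GC)\cong\grt_1$ which takes $g$ to the grading of $\grt_1$ \cite{grt}. This Lie algebra contains a free Lie algebra on generators $\si_3,\si_5,\si_7,\dots$ \cite{Brown}.

\item[{\bf B}] The coefficient $a_g(\si)$ of the wheel with $g$ spokes in a cocycle $\si$ depends only on the class of $\si$, and $a_g(\si_g)\neq 0$ for odd $g\ge 3$ \cite[Proposition 9.1]{grt}. For even $g$ the wheel vanishes and we put $a_g=0$.

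\item[{\bf C}] Every class in $H^0(\GC)$ has a representative whose graphs remain connected after the removal of any one vertex \cite{CGV}, \cite{grt}.

\item[{\bf D}] Tamarkin's procedure gives a map $\mT_d$ from the set of Drinfeld associators to $\cF_d$. The class $\mT_d(\Phi)$ is the restriction of any $\Ger_\infty$ quasi-isomorphism from $V$ to $\Cbu(A,A)$ inducing the Hochschild--Kostant--Rosenberg isomorphism, where the $\Ger_\infty$-structure on $\Cbu(A,A)$ is defined by $\Phi$. The associators form a torsor over $\exp(\grt_1)$, and $\mT_d$ is equivariant with respect to $\rho_d$ \cite[Section 10]{grt}, \cite{DP}. The image of $\mT_d$ contains the classes of all stable formality quasi-isomorphisms \cite{stable}, \cite{braces}.
\end{itemize}

By {\bf D}, the map $\mT_d$ is surjective (resp.\ injective) if and only if $\rho_d$ is.

\subsection{Jet cochains}

Let $L\subset V$ be the Lie subalgebra spanned by the monomials of order $\ge 2$, and let $L_{a,b}$ be its part of type $(a,b)$. Let $(\cC,\de)$ be the Chevalley--Eilenberg algebra of $L$. It is the free graded commutative algebra on the coordinates dual to the monomials of $L$. A generator of type $(a,b)$ has degree $2-b$. Its differential is a sum of products of two generators whose types add up to $(a+1,b+1)$. Hence $\de$ raises the polynomial degree, or arity, by one and preserves the sums $\sum(a-1)$ and $\sum(b-1)$ over the factors of a monomial.

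We call the generators of type $(1,1)$ {\it ghosts}. For $\zeta\in\gl_d$ we have the contraction $\iota_\zeta$, and $[\de,\iota_\zeta]$ is the action of $\zeta$. An element is {\it $G$-basic} (resp.\ {\it $T$-basic}) if it is invariant and is killed by all $\iota_\zeta$ with $\zeta\in\gl_d$ (resp.\ $\zeta\in\mt$). We denote these subcomplexes by $\cC_G$ and $\cC_T$. Let $\bar\cC$ be the algebra on the generators other than the ghosts, so that $\cC_G=\bar\cC^{\,G}$.

An element $y\in\cC$ of arity $n$ defines an $n$-linear differential operator $\tilde y$ on $V$: we substitute for each generator the corresponding Taylor coefficient of the argument at the point $(x,p)$. Taylor expansion respects the bracket, and the linear terms of the expansion account for the adjoint action. Therefore $y\mapsto\tilde y$ is a chain map of degree $-2$ to $\Def(V)$. Restricting a cochain to $L$ and evaluating at the origin is a chain map in the opposite direction, and it sends $\tilde y$ back to $y$. A graph cocycle $\si$ acts by $\tilde z_\si$ for a cocycle $z_\si\in\cC_G$ of degree $2$.

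\begin{lem}
\label{lem:shapiro}
The space $\ma_{d,g}$ is the direct sum over $k\ge0$ of the arity $g+1-k$ parts of $H^{2-2k}(\cC)$.
\end{lem}
\begin{proof}
Let $\hat V=\bbK[[x,p]]$. The Euler vector field acts null-homotopically on the cochains of $V$ with values in $V$ or in $\hat V$. Each of these two complexes is the direct sum of its part of Euler weight $0$ and a complement on which this action is invertible. The parts of Euler weight $0$ coincide.

The module $\hat V$ is coinduced from the trivial module of the subalgebra $\bbK\cdot 1\oplus L$. By Shapiro's lemma we may pass to the cochains of this subalgebra with trivial coefficients. Their part of Euler weight $0$ is finite dimensional in each arity. So their cohomology is that of $\cC$ with one closed generator of degree $2$ adjoined.
\end{proof}

\begin{lem}
\label{lem:weyl}
The inclusion $\cC_G\subset(\cC_T)^W$ is a quasi-isomorphism.
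\end{lem}
\begin{proof}
Filter $\cC_T=\big(\Lambda(\gl_d/\mt)^*\otimes\bar\cC\big)^T$ by the degree of the second factor. This filtration is finite in each degree. The first page is $H(\gl_d,\mt)\otimes\bar\cC^{\,G}$. The first factor is the cohomology of the flag variety, whose $W$-invariants are the constants.
\end{proof}

\section{The main theorem}
\label{sect:main}

Let $P_d(k)$ be the number of partitions of $k$ into parts from $\{2,\dots,d\}$. For $d\ge3$ it grows like a positive multiple of $k^{d-2}$.

\begin{teo}
\label{thm:main}
The map $\mT_d$ is surjective if and only if $d\le 2$. It is constant if and only if $d\le2$, and it is never injective. More precisely:
\begin{enumerate}
\item If $d\le 2$, then $\ma_d=0$.

\item If $d\ge 3$, then there is an integer $g_0$ such that
$$
\dim\,\ma_{d,g}\big/\rho_d\big(H^0_g(\GC)\big)\ \ge\ P_d(g-g_0)-1\qquad\text{for all } g\ge g_0\,.
$$
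The classes counted here are represented by $G$-basic jet cocycles. For $d=3$ one can take $g_0=9$, and the quotient is non-zero for $g=9$.

\item If $d\ge 3$ and $\rho_d(\si)=0$, then $a_g(\si)=0$ for all $g$. In particular, $\rho_d(\si_g)\neq0$ for all odd $g\ge 3$.

\item For every $d$ the dimension of $\rho_d\big(H^0_g(\GC)\big)$ grows subexponentially in $g$. Hence its ratio to $\dim H^0_g(\GC)$ tends to $0$.
\end{enumerate}
\end{teo}

Thus, if $F$ is one of Tamarkin's quasi-isomorphisms and $z$ is a cocycle as in part 2, then the class of $F\circ\exp(\tilde z)$ lies outside the image of $\mT_d$.

Recall from \cite[Corollary 5.1]{transfer} that $F$ defines a $\Ger^+_\infty$-structure on the pair $(V,A)$. Combining Theorem \ref{thm:main} with {\bf D} and \cite[Theorem 5.4]{transfer}, we get

\begin{cor}
For $d\le2$, every formality quasi-isomorphism is homotopic to the one obtained via transfer, for any associator. For $d\ge3$, there is a formality quasi-isomorphism with the following property: for no associator does its $\Ger^+_\infty$-algebra $(V,A)$ admit a quasi-isomorphism to $(\Cbu(A,A),A)$ which is the identity on $A$.
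\end{cor}

\begin{remark}
If $z$ is $G$-basic, then $\tilde z$ is polydifferential, commutes with affine transformations, and vanishes when one argument is a linear vector field. In arity $\ge3$ it also vanishes on tuples of vector fields, for degree reasons. So composition with $\exp(\tilde z)$ preserves Kontsevich's globalization conditions \cite[Section 7]{K}. Imposing these conditions therefore does not remove the new classes.
\end{remark}

\begin{remark}
By the Deligne--Drinfeld conjecture \cite{OpenAI}, \cite{DD}, part 3 says that the kernel of $\rho_d$ lies in the closed commutator subalgebra of $\grt_1$. We do not use this result in the proofs.
\end{remark}

\section{Low dimensions and the growth estimate}
\label{sect:low}

Part 1 of Theorem \ref{thm:main} follows from Lemma \ref{lem:shapiro} and the next proposition. Note that for $d\le2$ the algebra $\cC$ has no elements of negative degree.

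\begin{pred}
\label{prop:low}
If $d\le2$, then $H^0(\cC)=\bbK$ and $H^2(\cC)=0$.
\end{pred}
\begin{proof}
For $d=1$, every generator except the ghost has $a>b$. So the part of Euler weight $0$ is the exterior algebra on the ghost, and the claim follows.

Let $d=2$ and let $u$ be the generator dual to $p_1p_2$. Then $\de u$ is the product of $u$ and a linear combination of ghosts. Let $\cC_2\subset\cC$ be the subalgebra on the generators of order $2$.

{\it Step 1. The inclusion $\cC_2[u^{-1}]\subset\cC[u^{-1}]$ is a quasi-isomorphism.}
Consider the summand of $\cC[u^{-1}]$ on which $\sum(a+b-2)$ has a fixed positive value. Filter it by the number $k\ge1$ of generators of order $\ge3$, and then by the degree of the factor from $\cC_2[u^{-1}]$. Both filtrations are finite in each degree. The leading differential is $u$ times the differential induced on $\Sym^k$ by $[p_1p_2,\,\cdot\,]$. The latter operator is exact on polyvector fields of any fixed positive order, by the Poincar\'e lemma. So the summand is acyclic.

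{\it Step 2. The complex $\cC[u^{-1}]/\cC$ has no cohomology in degrees $\le1$.}
Filtering by the order of the pole, we are reduced to the complexes $u^{-k}(\cC/u\,\cC)$ with $k\ge1$. Fix $\sum(a-1)$ and filter by the number $j$ of generators with $a\ge2$. The associated graded is the Chevalley--Eilenberg complex of $\gl_2$ with coefficients in the corresponding part of
$$
M_j=u^{-k}\,\cO\otimes\Sym^j\Big(\bigoplus_{a\ge2}L_{a,b}^*\Big)\,.
$$
Here $\cO$ is the polynomial ring in the two coefficients of a linear bivector $\pi_1$, and the differential of $M_j$ is induced by $[\pi_1,\,\cdot\,]$.

The module $M_0$ has no $\gl_2$-invariants, so it contributes nothing. Let $j\ge1$. A non-zero linear bivector is linearly equivalent to $x_1p_1p_2$, whose Poisson differential is given, up to signs, by
$$
f\mapsto x_1(\pa_1f\,p_2-\pa_2f\,p_1)\,,\qquad
f_1p_1+f_2p_2\mapsto\big(f_1-x_1(\pa_1f_1+\pa_2f_2)\big)p_1p_2\,.
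$$
In each $x$-degree $a\ge1$ the first map is injective and the second is surjective. A dimension count shows that the complex is exact there. Hence our part of $M_j$ is a finite complex of free $\cO$-modules, placed in degrees $\ge0$, whose cohomology is supported at the origin. Since $\cO$ has depth $2$ at the origin, this cohomology vanishes in degrees $\le1$. The same is then true for the Chevalley--Eilenberg complex.

{\it Step 3.} By Step 2, $H^i(\cC)$ injects into $H^i(\cC[u^{-1}])$ for $i\le2$. By Step 1, $H^i(\cC)=H^i(\cC_2)$ for these $i$. The Hochschild--Serre spectral sequence for $\cC_2$ starts with $H(\gl_2)\otimes\big(\bbK[u]\otimes\Sym(L_{2,0}^*)\big)^G$. The only invariants of degree $<4$ are the constants, and $H^2(\gl_2)=0$. This proves the proposition.
\end{proof}

\begin{remark}
In particular, for $d=2$ every graph cocycle satisfies $z_\si=\de y$ with $y\in\cC$. So every graph flow on planar Poisson structures is generated by a universal vector field. This extends the computations of \cite{Bou}, \cite{KJS} to all cocycles.
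\end{remark}

\begin{proof}[Proof of part 4 of Theorem \ref{thm:main}]
For $\si\in H^0_g(\GC)$, the cochain $z_\si$ is a combination of monomials with $g+1$ factors and $\sum a=2g$. The number of such monomials is at most the coefficient of $q^{3g+1}$ in $\prod(1-q^{1+a})^{-1}$, where the product runs over all generators of $\cC$. The number of generators with a given $a$ grows polynomially in $a$. Hence the product converges for $|q|<1$, and its coefficients grow subexponentially. On the other hand, $\dim H^0_g(\GC)$ grows exponentially, by {\bf A} and Witt's formula.
\end{proof}

\section{An invariant of jet cocycles}
\label{sect:J}

From now on $d\ge3$.

\subsection{Evaluation at a diagonal Poisson structure}

Let $c=(c_{ij})$ be an antisymmetric matrix of indeterminates. Put
\begin{equation}
\label{pi}
\pi=\sum_{i<j}c_{ij}\te_i\te_j\,,\qquad
\mu=\Delta\pi=\sum_j\mu_j\te_j\,,\qquad \mu_j=\sum_ic_{ij}\,.
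\end{equation}
The only relation between the $\mu_j$ is $\sum_j\mu_j=0$. On polyvector fields of weight $k\one$, the operator $[\pi,\,\cdot\,]$ is multiplication by $\pm k\mu$.

Let $u_j\in L_{1,2}^*$ send $\ga$ to the coefficient of $p_j$ in $\Delta\ga$. Then $\tilde u_j(\pi)=\mu_jx_j$. For $S\subset\{1,\dots,d\}$ let $\cC_S$ be the localization of $\cC$ at the elements $u_j$ with $j\in S$.

Let $y\in\cC_S$, and let $\ga_1,\dots,\ga_k$ be polyvector fields with coefficients in $\bbK(c)[x^{\pm1},\log x_1]$. We denote by $\br{y}{\ga_1,\dots,\ga_k}$ the $k$-th derivative of $\tilde y$ at $\pi$ in the directions $\ga_1,\dots,\ga_k$. It is a polyvector field of degree $|y|+\sum(|\ga_i|-2)$, and it vanishes if this number is negative. We have the usual formula
\begin{equation}
\label{CE}
\begin{split}
\br{\de y}{\ga_1,\dots,\ga_k}={}&\pm[\pi,\br{y}{\ga_1,\dots,\ga_k}]
+\sum_i\pm[\ga_i,\br{y}{\dots\widehat{\ga_i}\dots}]\\
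&+\sum_i\pm\br{y}{\dots[\pi,\ga_i]\dots}
+\sum_{i<j}\pm\br{y}{[\ga_i,\ga_j],\dots}\,.
\end{split}
\end{equation}
If $\ga_1$ is a vector field, then the terms in which $\ga_1$ enters a bracket add up, with one common sign, to the Lie derivative
\begin{equation}
\label{Lie}
[\ga_1,\br{y}{\ga_2,\dots}]-\br{y}{[\ga_1,\pi],\ga_2,\dots}-\sum_{i\ge2}\br{y}{\ga_2,\dots,[\ga_1,\ga_i],\dots}\,.
\end{equation}

For $\beta=\sum\beta_j\te_j\in\mt_0$ and $1\le k\le d$ we put
$$
\om=\frac1{x_1\cdots x_d}\,,\qquad \eta_k=\om\,\te_1\cdots\te_k\,,\qquad v=\log(x_1)\,\beta\,.
$$
We regard $\log x_1$ as having weight $0$. A non-zero function of weight $-\one$ has a pole along every coordinate hyperplane. This gives the following observation, which we use repeatedly.

\begin{itemize}
\item[{\bf R}$_j$] Let $y\in\cC_S$ be $T$-invariant, let $j\notin S$, and let all $\ga_i$ be polynomial in $x_j$. If $\br{y}{\ga_1,\dots,\ga_k}$ is a function of weight $-\one$, then it is zero.
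\end{itemize}

The jets of order $\ge2$ of $v$ equal $\log x_1$ times those of $\beta$, plus terms without logarithms. Hence no logarithm appears when $v$ is inserted into a $T$-basic cochain.

\begin{defi}
For $z\in\cC_T$ of degree $2$ we define $J(z)$ by
$$
\br{z}{v,\eta_1}=J(z)\,\om\,.
$$
It is linear in $\beta$ and polynomial in $c$. If $z$ has arity $g+1$, then $J(z)$ has degree $g-1$ in $c$.
\end{defi}

For a function $\Psi$ of $\mu\in\mt_0$, we write $\pa_\beta\Psi$ for its derivative in the direction $\beta$.

\begin{pred}
\label{prop:J}
\begin{enumerate}
\item $J$ vanishes on $\de\,\cC_T$.
\item If $z\in\cC_G$ is a cocycle of degree $2$ and $\tilde z$ is exact in $\Def(V)$, then $J(z)=0$.
\item Let $y\in\cC_{\{1\}}$ be $T$-basic of degree $1$, with $\de y\in\cC$. If $\mu_1\br{y}{\eta_1}=\Psi(\mu)\,\om$, then $J(\de y)=\pm\pa_\beta\Psi$.
\end{enumerate}
\end{pred}
\begin{proof}
Let $y\in\cC_{\{1\}}$ be any $T$-invariant element of degree $1$. Write $\br{y}{\eta_1}=\vf(c)\,\om$, and apply (\ref{CE}) to the pair $(v,\eta_1)$.

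The first term vanishes for degree reasons. Next, $v(\om)=0$ because $\tr\beta=0$. The bivector $[\pi,\eta_1]$ is a combination of the $\om\te_j\te_1$ with $j\neq1$, so $\br{y}{v,[\pi,\eta_1]}=0$ by {\bf R}$_j$. The function $\br{y}{\beta}$ is a constant, and $\br{y}{v}$ is a constant plus $\br{y}{\beta}\log x_1$. Hence $[\eta_1,\br{y}{v}]=\br{y}{\beta}\,\om$.

Two terms remain. We have $[v,\te_1]=-\beta$ and $[v,\te_j]=0$ for $j\neq1$. Thus $[v,\eta_1]=-\om\beta$, and $\br{y}{[v,\eta_1]}=-\beta_1\vf\,\om$ by {\bf R}$_j$ for $j\neq 1$. Also $\kappa=[v,\pi]$ lies in $\Lambda^2\mt$, so it is a direction in the space of matrices $c$, and $\br{y}{\kappa,\eta_1}=(\pa_\kappa\vf)\,\om$. Since $\tr\beta=0$, we have $\pa_\kappa\mu=\Delta\kappa=-\mu_1\beta$. By (\ref{Lie}) the two terms enter with the same sign. Therefore
\begin{equation}
\label{J-exact}
\br{\de y}{v,\eta_1}=\pm\,\mu_1^{-1}\pa_\kappa(\mu_1\vf)\,\om\ \pm\ \br{y}{\beta}\,\om\,.
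\end{equation}
If $y$ is $T$-basic, then $\br{y}{\beta}=0$, and we get statement 3. If $y\in\cC$, then $\vf=0$ by {\bf R}$_1$. This gives statement 1.

For statement 2 we may assume that $z$ has a fixed arity. Restrict a primitive of $\tilde z$ to $L$, evaluate at the origin and take the component of Euler weight $0$. This gives $y\in\cC$ with $\de y=z$, and we may project $y$ to the $G$-invariants. Then $\iota_\zeta y$ is closed for all $\zeta\in\gl_d$. The map $\zeta\mapsto[\iota_\zeta y]$ is equivariant, and $\gl_d$ acts trivially on $H^0(\cC)$. So this map vanishes on $\mathfrak{sl}_d$, and $\iota_\beta y=\de y'$ for some $y'$ of degree $-1$. By (\ref{CE}) with $k=0$,
$$
\br{y}{\beta}=\pm[\pi,\tilde y'(\pi)]=0\,.
$$
Now (\ref{J-exact}) gives $J(z)=0$.
\end{proof}

\subsection{The value of $J$ on graph cocycles}

\begin{teo}
\label{thm:J-graph}
For $\si\in H^0_g(\GC)$ we have
$$
J(z_\si)=n_g\,a_g(\si)\,\pa_\beta\big(\mu_1^g+\dots+\mu_d^g\big)\,,
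$$
where $n_g$ is a non-zero constant.
\end{teo}
\begin{proof}
We choose a representative as in {\bf C} and write $z=z_\si$. The proof uses the fact that $z$ is also a cocycle in dimension $d+1$.

Add a coordinate $t$ with odd partner $p_t$. For $\alpha\in\mt_0$ and a parameter $\la$, put
$$
\pi'=\pi+\alpha\,p_t\,,\qquad \eta=e^{\la t}\eta_1\,.
$$
The bivector $\pi'$ is Poisson, and in this proof all derivatives are taken at $\pi'$. Define $J(c,\alpha,\la)$ by
$$
\br{z}{v,\eta}=J(c,\alpha,\la)\,\om\,e^{\la t}\,.
$$
If $\la=0$, then no argument depends on $t$, so no factor $p_t$ can be contracted. Hence $J(c,\alpha,0)$ equals $J(z)$, which we write as $J(c)$.

{\it Step 1. For every $\ga\in\mt$,}
\begin{equation}
\label{gauge}
J(c+\alpha\ga,\ \alpha,\ \la+\tr\ga)=J(c,\alpha,\la)\,.
\end{equation}
Here we identify $c$ with $\pi\in\Lambda^2\mt$. We apply (\ref{CE}) to $\de z=0$ and the arguments $(t\ga,v,\eta)$. Most terms vanish:
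\begin{itemize}
\item The first term vanishes for degree reasons.
\item $[\pi',v]$ and $[t\ga,v]$ are polynomial, and $\eta$ is polynomial in $x_1$. So $\br{z}{t\ga,[\pi',v],\eta}$, $\br{z}{[t\ga,v],\eta}$ and $\br{z}{t\ga,\eta}$ vanish by {\bf R}$_1$.
\item Since $\tr\alpha=0$, the bivector $[\pi',\eta]$ is a combination of the $\te_j\eta$ with $j\ne1$. So $\br{z}{t\ga,v,[\pi',\eta]}=0$ by {\bf R}$_j$.
\item $[v,\eta]=-\om e^{\la t}\beta$, so $\br{z}{t\ga,[v,\eta]}=0$ by {\bf R}$_j$ for $1\le j\le d$.
\item $\br{z}{t\ga,v}$ is a function of $t$ alone, so its bracket with $\eta$ is zero.
\end{itemize}
Thus the expression (\ref{Lie}) for $\ga_1=t\ga$ is zero. We have $[t\ga,\pi']=-\alpha\ga$ and $[t\ga,\eta]=-(\tr\ga)\,\pa_\la\eta$. So this expression equals $\om e^{\la t}$ times
$$
-t(\tr\ga)J+\pa_{\alpha\ga}J+(\tr\ga)(\pa_\la J+tJ)=\pa_{\alpha\ga}J+(\tr\ga)\,\pa_\la J\,.
$$
This proves (\ref{gauge}).

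{\it Step 2.} Taking $\la=0$ and $\ga\in\mt_0$ in (\ref{gauge}), we see that $J(c)$ is invariant under translations by $\Lambda^2\mt_0$. This subspace is the kernel of $\Delta$ on $\Lambda^2\mt$. It contains $\pi+\mu\te_1$, because $\Delta(\mu\te_1)=-\mu$. Using (\ref{gauge}) once more, we get
$$
J(c)=J(-\mu\te_1,\mu,0)=J(0,\mu,1)\,.
$$

{\it Step 3.} It remains to evaluate the graphs of $\si$ on $v$, on $\eta=e^t\eta_1$, and on $g-1$ copies of the linear Poisson structure $\pi'=\sum_j\mu_jx_jp_jp_t$. We orient each edge from the $p$-derivative to the $x$- or $t$-derivative. We call it an $x$-edge or a $t$-edge accordingly.

All valences are $\ge3$. So each $\pi'$-vertex has exactly one incoming $x$-edge, one outgoing $x$-edge, and one $t$-edge. The $t$-edge must end at $\eta$. The result is a function, so $v$ and $\eta$ emit one $x$-edge each.

There are thus $g+1$ $x$-edges, and $g-1$ of them end at $\pi'$-vertices. The other two must end at $v$, since $v$ is at least trivalent. The edge leaving $\eta$ cannot end at a $\pi'$-vertex, as this would create a double edge. So it ends at $v$.

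Hence $\eta$ is joined to all other vertices, and its removal leaves a disjoint union of cycles. By {\bf C} there is only one cycle, so the graph is the wheel with hub $\eta$. A contributing placement and orientation gives
$$
\pm\,\om e^t\sum_j\mu_j^{g-1}\,x_1\pa_1\pa_j\big(\beta_jx_j\log x_1\big)=\pm\,\om e^t\sum_j\beta_j\mu_j^{g-1}\,.
$$
Any two of them differ by an automorphism of the wheel. For odd $g$ these automorphisms permute the edges evenly, so all contributions have the same sign. The theorem follows.
\end{proof}

For $d\ge3$ and $g\ge 2$ the polynomial $\sum_j\mu_j^g$ is not constant on $\mt_0$. So Theorem \ref{thm:J-graph} and statement 2 of Proposition \ref{prop:J} prove part 3 of Theorem \ref{thm:main}.

\section{Cocycles which do not come from graphs}
\label{sect:unstable}

Let $\pi_2$ be the general quadratic bivector, whose coefficients are the generators of type $(2,2)$. Its divergence $X=\Delta\pi_2$ is a traceless matrix. Put
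$$
\tau_k=\tr X^k\in\cC_G\quad(2\le k\le d)\,,\qquad R=\bbK[\tau_2,\dots,\tau_d]\,.
$$
Evaluation at $\pi$ identifies $R$ with the ring of symmetric polynomials in $\mu\in\mt_0$. Its part $R_k$ of degree $k$ has dimension $P_d(k)$. The goal of this section is to prove

\begin{teo}
\label{thm:exist}
There is a non-zero homogeneous $H\in R$ of positive degree $g_0$ with the following property. For every $\psi\in R_k$ there is a cocycle $z\in\cC_G$ of degree $2$ and arity $g_0+k+1$ such that
$$
J(z)=\pa_\beta(H\psi)\,.
$$
\end{teo}

This implies the inequality in part 2 of Theorem \ref{thm:main}. Indeed, by Proposition \ref{prop:J}, $J$ descends to the subspace of $\ma_{d,g}$ represented by $G$-basic cocycles. Its image there has dimension at least $P_d(g-g_0)$. By Theorem \ref{thm:J-graph}, its image on the graph classes has dimension at most $1$.

The proof goes as follows. We first show that $J$ can be read off from the residue of a local cohomology class. We then compare a suitable local cohomology complex with a small model, after inverting the non-zero elements of $R$. Finally we clear the denominators.

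\subsection{Residues}

Let $E$ be a finite family of even elements of a DG algebra $\cA$. We denote by
$$
\Ch_E(\cA)=\bigoplus_{S\subset E}\cA[S^{-1}]
$$
the alternating \v Cech complex which computes local cohomology. The degrees in the summand $S$ are raised by $|S|$. Derivations extend to localizations, so $\Ch_E(\cA)$ is a DG module over $\cA$. For $E'\subset E$, the projection $\Ch_E(\cA)\to\Ch_{E'}(\cA)$ is a chain map.

Let $U=\{u_1,\dots,u_d\}$. A cocycle of degree $2$ in $\Ch_U(\cC)$ is a family of elements $n_S\in\cC_S$ of degree $2-|S|$ such that
$$
\de n_S=\sum_{j\in S}\pm\, n_{S\setminus j}\,.
$$
In particular, $n_\emptyset$ is a cocycle in $\cC$. Suppose that the $n_S$ are $T$-basic, and write $[k]=\{1,\dots,k\}$. We define $\vf_k(c)$ by
$$
\br{n_{[k]}}{\eta_k}=\vf_k\,\om\,,
$$
and we call $\vf_d$ the {\it residue} of $n$. Note that $\eta_d=p_1\cdots p_d$.

\begin{lem}
\label{lem:residue}
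If the residue of $n$ is a polynomial $f(\mu)$, then $J(n_\emptyset)=\pm\pa_\beta(\mu_1\cdots\mu_d\,f)$.
\end{lem}
\begin{proof}
Let $1\le k<d$. We evaluate the equation for $\de n_{[k+1]}$ on $\eta_k$. On the right hand side, the terms with $j\le k$ vanish by {\bf R}$_j$. What remains is $\pm\vf_k\om$.

On the left hand side we use (\ref{CE}). The first term vanishes for degree reasons. The second vanishes because $\tilde n_{[k+1]}(\pi)$ is a constant for $k=1$ and is zero for $k>1$. In the third we have $[\pi,\eta_k]=\sum_{j>k}\pm\mu_j\te_j\eta_k$, and the summands with $j>k+1$ contribute zero by {\bf R}$_j$.

Thus $\vf_k=\pm\mu_{k+1}\vf_{k+1}$, and so $\mu_1\vf_1=\pm\mu_1\cdots\mu_d\,f$. Since $n_\emptyset=\pm\de n_{\{1\}}$, statement 3 of Proposition \ref{prop:J} completes the proof.
\end{proof}

\subsection{The local cohomology complex}

Let $Y$ be the set of generators of $\cC$ of the types
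$$
(0,2),\ (1,2),\ (2,0),\ (3,0),\ (4,0)\,,
$$
and let $r=|Y|$. These generators are even, and $U$ lies in their linear span. Let $N$ be the quotient of $\cC[Y^{-1}]$ by the sum of the smaller localizations, with degrees raised by $r$. It has a basis of monomials in which every element of $Y$ has a negative exponent. The natural map
\begin{equation}
\label{to-N}
\Ch_{Y\cup U}(\cC)\to N
\end{equation}
is surjective, and its kernel is acyclic for the \v Cech differential alone.

The complex $N$ inherits the action of $G$ and the contractions $\iota_\zeta$. Let $N_G$ be its $G$-basic part. The group $T\rtimes W$ acts on $\Ch_{Y\cup U}(\cC)$. Let $\widetilde N$ be the preimage of $N_G$ in the $T$-basic $W$-invariant part of this complex. The map $\widetilde N\to N_G$ is again surjective, and its kernel is acyclic for the \v Cech differential.

We define the {\it height} of a monomial as the sum of the exponents of the generators with $a\neq b$. The differential does not decrease the height. We denote by $\Fil^q$ the span of the monomials of height $\ge q$, and by $\de_0$ the part of $\de$ which preserves the height.

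\begin{lem}
\label{lem:finite}
In each degree, only finitely many heights occur in $N_G$.
\end{lem}
\begin{proof}
Give a generator of type $(a,b)$ the mass $4(a-b)+9(b-2)=4a+5b-18$. A monomial of $N$ of Euler weight $0$ and degree $k$ has total mass $9(r-k)$.

The even generators of negative mass are exactly the elements of $Y$, and they occur with negative exponents. The even generators of mass $0$ are those of type $(2,2)$, and they do not affect the height. An odd generator occurs at most once, and only finitely many generators have mass below a given bound. Hence there are only finitely many possibilities for the factors not of type $(2,2)$.
\end{proof}

The ideal generated by the ghosts is stable under $\de_0$. So $\de_0$ descends to the quotient $\bar\cC$. There, $\de_0$ of a generator of type $(a,b)$ is a sum of products of generators of types $(k,k)$ and $(a-k+1,b-k+1)$ with $k\ge2$. In particular,
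\begin{equation}
\label{linear}
\text{in $\bar\cC$, the differential $\de_0$ kills $Y$ and the generators of type $(2,2)$.}
\end{equation}
Since $\de\tau_k$ contains no ghosts, it follows that $\de\tau_k\in\Fil^1$.

Let $Q$ be the field of fractions of $R$. Let $D$ be a complex which is a DG module over $\cC_G$. We put
$$
D^\sharp=(Q\otimes_RD)[s_2,\dots,s_d]\,,\qquad \de^\sharp=\de+\sum_ks_k\,\de\tau_k\,,
$$
where the $s_k$ have degree $0$ and height $0$. The purpose of this twist is the following consequence of the Leibniz rule. If $n=\sum_\nu n_\nu s^\nu$ is a $\de^\sharp$-cocycle, then for every $f\in R$ the element
\begin{equation}
\label{n-f}
n(f)=\sum_\nu\frac{\pa^\nu f}{\pa\tau^\nu}\,n_\nu
\end{equation}
is a $\de$-cocycle. The twist does not change the associated graded differential.

\subsection{A small model}

Introduce variables $c_I$ of degree $2-|I|$ for $|I|\ge2$, with $c_{\{i,j\}}=c_{ij}$ for $i<j$. Introduce also a variable $\xi$ of degree $2-d$. The element
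$$
\Pi=\sum_{|I|\ge2}c_I\te_I+\xi\,p_1\cdots p_d
$$
satisfies $[\Pi,\Pi]=0$. Let $B=\bbK[c_I,\xi]\otimes V$, with the differential $[\Pi,\,\cdot\,]$. Then
$$
\ev:\cC\to B\,,\qquad y\mapsto\tilde y(\Pi)
$$
is a map of DG algebras. It is equivariant for the action of $T\rtimes W$ which fixes $\Pi$.

We define the height on $B$ as the total polynomial degree in $x$, $p$ and $\xi$. The map $\ev$ respects the filtrations. The differential of $B$ strictly raises the height, so $\gr B$ has the zero differential.

Let $\bbF$ be the field of rational functions of $\mu\in\mt_0$. It is a Galois extension of $Q$ with group $W$. Modulo the nilpotent ideal generated by the $p_i$, we have
$$
\ev(\tau_k)=\sum_j\mu_j^k\,,\qquad \ev(u_j)=\mu_jx_j\,.
$$
Hence $Q\otimes_RB$ coincides with $B_\bbF=\bbF\otimes_{\bbK[\mu]}B$. In this algebra, inverting $\ev(u_j)$ is the same as inverting $x_j$.

Let $M$ be the quotient of $B_\bbF[x_1^{-1},\dots,x_d^{-1}]$ by the sum of the smaller localizations, with degrees raised by $d$. Taking the \v Cech component indexed by $U$ and applying $\ev$, we get a filtered chain map
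$$
\epsilon:\widetilde N^\sharp\to(M^{T\rtimes W})^\sharp\,.
$$

The part of $M^T$ of degree $m$ in $\xi$ is zero for $m=0$. Over $\bbF\otimes_{\bbK[\mu]}\bbK[c_I]$ it is spanned by $\xi\om$ for $m=1$, and by $\xi^m\om^m\Lambda\mt$ for $m\ge2$. The case $m\ge2$ occurs only for even $d$. Since $d\ge3$, only finitely many heights occur in each degree.

The element $\xi\om$ has degree $2$. It is $W$-invariant, because both $\xi$ and the top \v Cech component $\om$ transform by the sign character. If $n\in\widetilde N$ is a cocycle of degree $2$, then the coefficient of $\xi\om$ in $\epsilon(n)$ is, up to sign, the residue of the image of $n$ in $\Ch_U(\cC)$.

\begin{lem}
\label{lem:model}
The complex $(M^{T\rtimes W})^\sharp$ contains a cocycle of degree $2$ whose component with $m=1$ is $\xi\om$. Every coboundary has zero component with $m=1$.
\end{lem}
\begin{proof}
The terms with $m\ge2$ form a subcomplex of $M^T$, and the quotient has the zero differential. Filter this subcomplex by the polynomial degree in $\xi$ and the $c_I$ with $|I|\ge3$. This filtration is finite in each degree. The leading differential is multiplication by $\pm m\mu$ on $\Lambda\mt$, which is exact over $\bbF$. So the subcomplex is acyclic. This proves the lemma for the untwisted differential.

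The elements $\chi_k=\ev(\tau_k)-\sum_j\mu_j^k$ are $W$-invariant polynomials in the $\te_i$ without constant term. They are nilpotent and they annihilate $\xi\om$. Multiplication by $\exp(\sum s_k\chi_k)$ conjugates the twisted differential to the untwisted one, and it is the identity on the component with $m=1$.
\end{proof}

\subsection{Comparison with the model}

\begin{pred}
\label{prop:compare}
The map $\gr\epsilon$ is a quasi-isomorphism.
\end{pred}
\begin{proof}
The variables $s_k$ play no role in the associated graded, so we drop them. By (\ref{linear}) the associated graded differentials are $Q$-linear. Hence we may extend scalars from $Q$ to $\bbF$. By Galois descent the target becomes $(\gr M)^T$.

{\it Step 1. Restriction to a slice.}
Over $\bbF$, the matrices with the same characteristic polynomial as $\mu$ form the single smooth orbit $G/T$. So the scheme of quadratic bivectors with $\tau_k=\sum\mu_j^k$ for all $k$ is $G\times^T\Sigma$, where
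$$
\Sigma=\{\pi_2\,:\,\Delta\pi_2=\mu\}\,.
$$
Let $\cA$ be the DG algebra over $\bbF$ obtained from $(\bar\cC,\de_0)$ by restricting $\pi_2$ to the affine space $\Sigma$. Taking $G$-invariants over $G\times^T\Sigma$ is the same as taking $T$-invariants over $\Sigma$. Therefore $\bbF\otimes_R\gr N_G$ is the $T$-invariant part of the top local cohomology of $\cA$ along $Y$. It is quasi-isomorphic to $\Ch_{Y\cup U}(\cA)^T$.

The map $\gr\ev$ kills the ghosts and sends $\pi_2$ to $\pi$. So it factors through a map of DG algebras over $\bbK[Y]$
\begin{equation}
\label{A-to-B}
\cA\to\gr B_\bbF\,.
\end{equation}
Under the above identifications, $\gr\epsilon$ is induced by the $T$-invariant part of
$$
\Ch_{Y\cup U}(\cA)\to\Ch_{Y\cup U}(\gr B_\bbF)\to\Ch_U(\gr B_\bbF)\to\gr M\,.
$$
The last arrow is a quasi-isomorphism. So is the middle one, because the images of $Y$ lie in the ideal $(x_1,\dots,x_d)$ generated by the images of $U$. Here we use that the type $(0,d)$ does not occur in $Y$. The \v Cech functor is the tensor product with a bounded complex of flat $\bbK[Y]$-modules. So it suffices to prove that (\ref{A-to-B}) is a quasi-isomorphism.

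{\it Step 2. Removing the bivectors of non-zero weight.}
For $w\in\bbZ^d$ put $w\cdot\mu=\sum w_j\mu_j$. This element of $\bbF$ is non-zero unless $w\in\bbZ\one$.

Write $\Sigma=\Sigma_0\times\Sigma'$. Here $\Sigma_0$ consists of the bivectors (\ref{pi}) with the given $\mu$, and $\Sigma'$ is the kernel of $\Delta$ on the part of $L_{2,2}$ of non-zero weight. Let $\ell$ run over linear coordinates on $\Sigma'$, each supported on a single weight $w$. Then $w\neq0$ and $\sum w_j=0$, so $w\cdot\mu\neq0$. The function $\ell\circ\Delta$ is a linear combination of generators of type $(3,3)$, and in $\cA$
$$
\de_0(\ell\circ\Delta)=\pm\tfrac12\,\ell\big(\Delta[\pi_2,\pi_2]\big)=\pm\,\ell\big([\mu,\pi_2]\big)=\pm(w\cdot\mu)\,\ell\,.
$$
So the elements $\ell$ and $\ell\circ\Delta$ freely generate a contractible DG subalgebra, placed in non-positive degrees. The part of $\cA$ of a fixed height is bounded above and is free over this subalgebra as a graded module. Hence it is semi-free. It follows that $\cA$ is quasi-isomorphic to its quotient $\cA'$ by all $\ell$ and $\ell\circ\Delta$. The map (\ref{A-to-B}) factors through $\cA'$.

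{\it Step 3. Linearization.}
The algebra $\cA'$ is free over $\cO(\Sigma_0)$ on the graded dual of a subspace $E\subset L$. This subspace is obtained from $L$ by deleting $L_{1,1}$ and $L_{2,2}$, and by replacing the part of $L_{3,3}$ of non-zero weight with the kernel of $\Delta$ on it. The algebra $\gr B_\bbF$ is free over $\cO(\Sigma_0)$ on $x$, $p$, $\xi$ and the $c_I$ with $|I|\ge3$.

Filter both algebras by the polynomial degree in these generators. The filtrations are finite for a fixed height and degree, because the generators of height $0$ have negative degree. The associated graded of our map is the symmetric algebra of the dual of a map of complexes of free $\cO(\Sigma_0)$-modules. The target of this map is $(E,[\pi,\,\cdot\,])$. The source has the zero differential, and its basis is sent to the elements
\begin{equation}
\label{basis}
\te_I\ \ (|I|\ge3)\,,\qquad p_1\cdots p_d\,,\qquad \pa\pi/\pa x_j\,,\qquad \pa\pi/\pa p_j\,.
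\end{equation}
It remains to show that this map is a homotopy equivalence in each weight $w$.

Since $\Delta$ is a derivation of the bracket, $\Delta$ is a homotopy between $0$ and $\pm[\mu,\,\cdot\,]$ on the complex $(V,[\pi,\,\cdot\,])$. So the part $V_w$ of weight $w$ is contractible if $w\notin\bbZ\one$. There are the following cases.
\begin{itemize}
\item If $w=0$, then $E_w=\Lambda^{\ge3}\mt$ with the zero differential.
\item If $w=-\one$, then $E_w$ is spanned by $p_1\cdots p_d$.
\item If $w=k\one$ with $k\ge1$, then $E_w=(x_1\cdots x_d)^k\Lambda\mt$ with the differential $\pm k\mu$. This complex is contractible.
\item If $w=e_j$ (resp.\ $w=-e_j$), then $E_w$ is the contractible complex $V_w$ with its lowest term $x_j$ (resp.\ $p_j$) removed. It is homotopy equivalent to the span of $[\pi,x_j]=\pm\pa\pi/\pa p_j$ (resp.\ of $[\pi,p_j]=\pm\pa\pi/\pa x_j$).
\item If $w\neq0$ and $\sum w_j=0$, then $E_w$ is the subcomplex of $V_w$ which starts with the divergence free trivectors. It is stable under $\Delta$, so it is contractible.
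\item In all other cases $E_w=V_w$ is zero or contractible.
\end{itemize}
The surviving classes are exactly those listed in (\ref{basis}). The proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:compare} and the five lemma, $\epsilon$ is a quasi-isomorphism on each quotient $\Fil^{q'}/\Fil^q$. The complex $\Fil^q\widetilde N^\sharp$ is quasi-isomorphic to $\Fil^qN_G^\sharp$. By Lemma \ref{lem:finite}, it has no cohomology in degrees $2$ and $3$ for large $q$. The same holds for the target of $\epsilon$. Since the filtrations are exhaustive, $\epsilon$ is an isomorphism on $H^2$.

By Lemma \ref{lem:model}, there is a cocycle $n=\sum n_\nu s^\nu\in\widetilde N^\sharp$ such that the component of $\epsilon(n)$ with $m=1$ is $\xi\om$. This sum is finite. Let $h\in R$ be a common denominator of the $n_\nu$. Choose $l$ larger than the degree of $n$ in $s$.

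Let $\psi\in R_k$ and $f=h^l\psi$. All derivatives of $f$ which occur in (\ref{n-f}) are divisible by $h$. So $n(f)$ is a cocycle in $\widetilde N$ itself, and its residue is $\pm f(\mu)$. Its component $z=n(f)_\emptyset$ is a $W$-invariant cocycle in $\cC_T$. By Lemma \ref{lem:residue},
$$
J(z)=\pm\pa_\beta\big(\mu_1\cdots\mu_d\,h^l\psi\big)\,.
$$

Let $H$ be the homogeneous part of top degree of $\mu_1\cdots\mu_d\,h^l$, and let $g_0$ be its degree. The component of $z$ of arity $g_0+k+1$ is a cocycle on which $J$ takes the value $\pm\pa_\beta(H\psi)$. By Lemma \ref{lem:weyl} it is cohomologous in $\cC_T$ to a $G$-basic cocycle. By statement 1 of Proposition \ref{prop:J}, this replacement does not change $J$.
\end{proof}

\subsection{Explicit classes in dimension three}

For $d=3$ the local cohomology classes can be written down directly.

\begin{pred}
For $d=3$, Theorem \ref{thm:exist} holds with $H=(\mu_1\mu_2\mu_3)^3$.
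\end{pred}
\begin{proof}
We replace $Y$ by the set of the $12$ generators of types $(0,2)$ and $(1,2)$, and define $N$ and $\widetilde N$ accordingly. Let $\Xi$ be the product of the $10$ odd generators of types $(0,3)$, $(1,3)$ and $(2,3)$. These $22$ generators are all the generators with $a<b$. Put
$$
n_0=\Xi\Big/\prod_{u\in Y}u\ \in N\,.
$$
This element has degree $12-10=2$ and height $-2$. Its Euler weight is $-15+15=0$. It spans a one-dimensional representation of $G$, so it is $G$-basic.

Every other monomial of $N$ in these $22$ generators has positive Euler weight. So the elements of $N_G$ are products of $n_0$ with polynomials in the generators of types $(2,2)$ and $(3,3)$. They all have degree $\le2$. Hence $\psi n_0$ is a cocycle for every $\psi\in R$. We lift it to a cocycle in $\Fil^{-2}\widetilde N$.

The element $\xi\om$ also has height $-2$. So the residue of the lift can be computed with $\gr\ev$. This map factors through the quotient of $(\bar\cC,\de_0)$ in which $\pi_2=\pi$ and the generators of type $(3,3)$ are zero. That quotient is a tensor product over the weights $w$ of algebras with linear differentials. Accordingly, $n_0$ is a product of local cohomology classes, one for each weight with $\sum w_j<0$.
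\begin{itemize}
\item The weight $-\one$ contributes $\xi$.
\item The weights $(-1,-1,0)$ and $(-1,-1,1)$ each have one even generator $u$ and one odd generator $\xi'$, with $\de_0\xi'=\pm\mu_3u$. The \v Cech cocycle with top component $\xi'/u$ has bottom component $\pm\mu_3$, and $\gr\ev(u)=0$. So each of them contributes $\pm\mu_3$. The same holds for the permuted weights.
\item The weight $-e_1$ has two even generators $u',u''$, which map to $c_{12}x_1$ and $c_{13}x_1$, and one odd generator $\xi'$ with $\de_0\xi'=\pm(c_{13}u'-c_{12}u'')$. The \v Cech cocycle with top component $\xi'/(u'u'')$ has the components $\pm c_{12}/u'$ and $\pm c_{13}/u''$. So it contributes $\pm1/x_1$. The same holds for $-e_2$ and $-e_3$.
\end{itemize}
Thus the residue is $\pm(\mu_1\mu_2\mu_3)^2\psi$. We conclude with Lemmas \ref{lem:residue} and \ref{lem:weyl}, as before.
\end{proof}

On $\mt_0$, the polynomial $\mu_1^9+\mu_2^9+\mu_3^9$ vanishes only to first order along $\mu_1=0$. So it is not proportional to $(\mu_1\mu_2\mu_3)^3$. By Theorem \ref{thm:J-graph}, the class of arity $10$ obtained for $\psi=1$ does not come from graphs. This completes the proof of Theorem \ref{thm:main}.

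\section{Discussion}

Theorem \ref{thm:main} decides in every dimension whether Tamarkin's map is surjective, injective or constant. For $d\ge3$ it does not compute $\ma_d$, and we do not know the answers to the following questions.
\begin{itemize}
\item What is the kernel of $\rho_d$ for $d\ge3$? The invariant $J$ sees only the wheel coefficients. In particular, it does not decide whether the kernel of $\rho_3$ is the whole commutator subalgebra.
\item What is the smallest arity in which a class outside the image of $\rho_d$ exists? Our argument gives an explicit bound only for $d=3$.
\item Do the new classes act non-trivially on equivalence classes of formal Poisson structures? We detect them on cochains with two vector fields among the arguments, so our method says nothing about their values on a Poisson bivector alone.
\end{itemize}

\end{document}
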